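\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tO}{\widetilde O}
\newcommand{\negl}{O(L^{-\infty})}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Arbitrarily fast steady flames for the multidimensional Michelson-Sivashinsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
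We show that the flame speed in the unforced Michelson-Sivashinsky equation does not saturate with the size of the domain. In every dimension $d\geq2$, which includes the physical case of a flame surface in space, and for every large $L$, the greatest speed of a steady flame of period $L$ is comparable to $\log^2L$. By contrast, the classical pole solutions and their sums have speed at most $d/2$, and faster propagation in wide domains has been attributed to noise. The proof starts from a fast one-dimensional front that carries two small wrinkles near its tip and solves the equation to all orders in $1/L$. One solvability condition separates it from an exact solution. A weak transverse mode, scattered by the wrinkles, contributes to this condition with either sign, and a degree argument produces the flame.
\end{abstract}

\section{Introduction}
\subsection{Background.}
This paper concerns the Michelson-Sivashinsky (MS) equation
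\begin{equation}\label{MS}
\partial_t\theta-\Delta\theta-\Lambda\theta+\frac12|\nabla\theta|^2=0,\qquad \Lambda:=(-\Delta)^{1/2},
\end{equation}
for a scalar $\theta(t,x)$ that has period $L$ in each of $d$ space variables. We prove that for $d\geq2$ and every large $L$ it has smooth solutions $\theta=\phi(x)-Vt$ with
\[
V\geq c\log^2L,
\]
and that this order of growth is optimal for solutions of that form.

Equation \eqref{MS} was derived in \cite{Siv77,MS77} for the position of a premixed flame subject to the Darrieus-Landau instability. The number $V$ measures how much faster the wrinkled flame burns than a flat one. A basic question about the model is whether this gain stays bounded as the domain grows.

When $d=1$, the equation has solutions whose slope is a finite sum of simple poles \cite{LC82,TFH85}. A steady one with $N$ pairs of poles has speed
\[
V=\frac{4\pi N}{L}\Big(1-\frac{2\pi N}{L}\Big)\leq\frac12,
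\]
see \cite[\S V]{JD08}. The steady solution with the largest admissible number of aligned poles is linearly stable \cite{VM00}. In higher dimensions one can add such solutions in orthogonal variables, which gives speeds of at most $d/2$. These sums are the states reached by two-dimensional computations in rectangles of moderate size \cite{MS82,Den07}. Computations in very wide domains show larger speeds, but wide flames are exponentially sensitive to perturbations \cite{Jou89}, and the excess has been explained by external or numerical noise \cite{OGKP97}. The resulting picture is that, without noise, the speed saturates. We are not aware of any earlier construction of unforced periodic solutions with unbounded speed in a fixed dimension.

Little has been proved about \eqref{MS} for $d\geq2$, where the pole decomposition and the usual energy estimate are both lost. Ibdah \cite{Ibd21} obtained global regularity when $\Lambda$ is replaced by $(-\Delta)^\alpha$ with $\alpha<1/2$, and treated a related Burgers system in \cite{Ibd22}. The Lipschitz bound of \cite{Ibd21} is independent of $L$ but grows in time, and that paper asks about the true exponent $\alpha=1/2$ and about bounds that are uniform in time. Our result shows that, for \eqref{MS}, no long-time bound can be uniform in $L$, even for the space-time average of $|\nabla\theta|^2$.

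\subsection{Main Results.}
\begin{defn}
A steady flame of speed $V$ is a smooth periodic function $\phi:\R^d\to\R$ such that $\phi(x)-Vt$ solves \eqref{MS}, that is,
\begin{equation}\label{steady}
\frac12|\nabla\phi|^2-\Delta\phi-\Lambda\phi=V.
\end{equation}
We write $V_d(L)$ for the supremum of the speeds of steady flames that have period $L$ in every variable.
\end{defn}

Averaging \eqref{steady} shows that $V$ is the mean of $\frac12|\nabla\phi|^2$. A flat flame is unstable to wavenumbers below $1$. Our first theorem says that fast flames already exist when the transverse wavenumber is close to this threshold.

\begin{thm}\label{thmstrip}
There is a constant $c>0$ such that for every sufficiently large $L$ there is an interval $I_L\subset[1-L^{-2},1+L^{-2}]$ of length at least $cL^{-5/2}$ with the following property. For each $k\in I_L$ there is a steady flame on $\R^2$, even in each variable, with period $L$ in $x_1$ and $2\pi/k$ in $x_2$, whose speed is
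\[
V=\frac{1}{2\pi^2}\log^2L+O(\log L).
\]
\end{thm}

Together with an elliptic estimate, this determines the order of the greatest speed.

\begin{thm}\label{thmmain}
Let $d\geq2$. There is a constant $C_d$ such that, for every sufficiently large $L$,
\[
\frac1{200}\log^2L\leq V_d(L)\leq C_d\log^2L.
\]
\end{thm}

\begin{rem}
The flames that give the lower bound are even in each variable. They therefore also solve the Neumann problem in $[0,L/2]^d$, which models a flame in a duct \cite{Den07}. We make no claim that they are stable; see \S\ref{secrem}.
\end{rem}

Several ingredients come from the combustion literature. Steady solutions of the inviscid one-dimensional equation, with a logarithmically singular slope, go back to McConnaughey, Ludford and Sivashinsky \cite{MLS82}. Joulin and Denet superposed poles on a smooth slope in their study of forced flames \cite{JD14}. They also found equilibria of small wrinkles held apart by stretching, in \cite[\S VI.B]{JD08} and \cite{DJ11}. The mechanism as a whole is reminiscent of the anomalously fast Saffman-Taylor fingers produced by a bubble at the tip \cite{CGR86}. The new point here is that a transverse mode of the flame itself can play the part of the external perturbation.

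In \S\ref{secprelim} we collect the building blocks of the construction. Theorem \ref{thmstrip} is proved in \S\ref{secstrip} and Theorem \ref{thmmain} in \S\ref{secmain}. Some remaining questions are listed in \S\ref{secrem}.

\section{Preliminaries}\label{secprelim}
Throughout \S\ref{secprelim} and \S\ref{secstrip}, $L$ is large and $\ell\in[\sqrt L,2\sqrt L]$ is a parameter, comparable to the radius of curvature at the tip of the flame. All estimates are uniform in $\ell$. The constant in $a\lesssim b$ may depend on the number of derivatives involved. We write $a\lessapprox b$, or $a=\tO(b)$, if $|a|\lesssim b\log^CL$ for some $C$. A quantity is \emph{negligible}, written $\negl$, if it is $O(L^{-N})$ for every $N$.

We identify $\T:=\R/L\mathbb Z$ with $[-L/2,L/2]$ and write $\|\cdot\|$ for the norm of $L^2(\T)$. The subscripts $e$ and $o$ indicate spaces of real even and real odd functions. Let $H$ be the Hilbert transform, with symbol $-i\sgn\xi$. For a function of $x=x_1$ alone, with slope $u$, equation \eqref{steady} reads
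\[
E(u):=\frac12u^2-u'-Hu=V.
\]

\subsection{The Inviscid Profile.}
Set $\vartheta:=\pi x/L$, $\Gamma:=L/(\pi\ell)$, $\sigma:=\Gamma\tan\vartheta$ and
\begin{equation}\label{defV}
u_0:=\frac2\pi\operatorname{arsinh}\sigma,\qquad q:=\frac{1+\sigma^2/\Gamma^2}{\sqrt{1+\sigma^2}},\qquad V:=\frac12+\frac{2}{\pi^2}\operatorname{arcosh}^2\Gamma .
\end{equation}
Then $u_0'=2q/(\pi\ell)$, and $V$ has the size stated in Theorem \ref{thmstrip}. We measure regularity with the vector field $Z:=\partial_\sigma=\ell\cos^2\vartheta\,\partial_x$, using the norms $\|f\|_M:=\sum_{n\leq M}\|Z^nf\|$ for even $M\geq4$.

\begin{lem}\label{lemRH}
We have $\frac12u_0^2-Hu_0=V$. For $f\in L^2_e$, the odd function
\[
Rf:=q\,(u_0F+HF),\qquad F:=\frac{f}{q(1+u_0^2)},
\]
solves $(u_0-H)Rf=f$, and $R(u_0-H)v=v$ for all $v\in H^1_o$. Moreover,
\begin{equation}\label{estRH}
\|Rf\|\lesssim\Big\|\frac{f}{1+|u_0|}\Big\|,\qquad \|Rf\|_M+\|u_0Rf\|_M\lesssim\|f\|_M,
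\end{equation}
and $H$ is bounded in the norm $\|\cdot\|_M$, uniformly in $L$.
\end{lem}
\begin{proof}
The upper half of the $\sigma$-plane is a conformal image of the disc bounded by $\T$, with centre at $i\Gamma$. On the two sides of the cut $[i,i\infty)$ the function $u_0-i$ takes opposite values, and so does $\sqrt{1+\sigma^2}$. Hence $\frac12(u_0-i)^2$ and $\Pi:=(u_0-i)q$ are holomorphic in the half-plane. The first has imaginary part $-u_0$ on the boundary and equals $V-\frac12$ at the centre. Its real part is thus $Hu_0+V-\frac12$, which is the first claim. The only zero of $\Pi$ is a simple one at the centre.

For $n\geq1$, the operator $H$ maps $\sin2\vartheta\sin2n\vartheta$ to $-\sin2\vartheta\cos2n\vartheta$, and $\cos\vartheta\cos(2n-1)\vartheta$ to $\cos\vartheta\sin(2n-1)\vartheta$. So on even functions it preserves both $\|F/\sin2\vartheta\|$ and $\|F/\cos\vartheta\|$. Now $q$ is comparable to the smaller of $1/\cos\vartheta$ and $1/(\Gamma|\sin2\vartheta|)$. Splitting $F$ according to which is smaller gives $\|qHF\|\lesssim\|qF\|$ for even $F$, and the first bound in \eqref{estRH} follows.

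If $v\in H^1_o$ and $f=(u_0-H)v$, then $(Hv-iv)/\Pi$ lies in the Hardy space, has imaginary part $-F$, and has odd real part. It therefore equals $HF-iF$, which gives $v=Rf$. Conversely, given $f$, the function $\Pi\,(HF-iF)$ is in the Smirnov class and has boundary values in $L^{3/2}$, so it lies in the corresponding Hardy space. It vanishes at the centre and so equals $HRf-iRf$. This gives $(u_0-H)Rf=f$.

Since $Z$ preserves holomorphy, $ZHf-HZf$ is a constant, namely the mean of $ZHf$. Its norm is $O(\ell/L)\|f\|$, so $H$ is bounded in $\|\cdot\|_M$. By parity, $Z^2$ commutes with $H$ on even functions. Thus $\|qZ^nHF\|\lesssim\|qZ^nF\|$ for even $n$, and odd $n$ are handled by interpolation on unit intervals in $\sigma$. As $|Z^nq|\lesssim q$ and $|Z^nu_0|\lesssim1$ for $n\geq1$, we get $\|Rf\|_M\lesssim\|f\|_M$. Finally, $u_0Rf=f+HRf$.
\end{proof}

\subsection{The Cusp.}
The slope $u_0$ is singular at $x=\pm L/2$, and we insert a viscous shock there. Set
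\[
A:=\frac2\pi\log(\Gamma L),\qquad \tau:=\frac L\pi\cos\vartheta,\qquad u_1:=u_0\tanh(A\tau/2).
\]
Then $A\asymp\log L$, $u_1\in H^1_o$, $|u_1|\lesssim A$, and $|Z^nu_1|\lesssim1$ for $n\geq1$. For $f\in L^2_e$ let $\mathcal Cf$ be the odd function on $L/20\leq|x|\leq L/2$ that solves $u_1v-v'=f$ with $v(L/2)=0$.

\begin{lem}\label{lemcusp}
We have $\|E(u_1)-V\|_M\lesssim A^{1/2}\log A$. If $x_0\geq L/20$ and $n\leq M$, then
\begin{equation}\label{estcusp}
A\|\mathcal Cf\|_{L^2(x_0,L/2)}\lesssim\|f\|_{L^2(x_0,L/2)},\qquad
A\|Z^n\mathcal Cf\|_{L^2}+A^{1/2}\|Z^n\mathcal Cf\|_{L^\infty}\lesssim\|f\|_M.
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{lemRH},
\[
E(u_1)-V=\tfrac12u_0(A\sin\vartheta-u_0)\sech^2(A\tau/2)-u_0'\tanh(A\tau/2)-H(u_1-u_0).
\]
We have $|u_0|=A+O(1+|\log\tau|)$ for $\tau\leq1$, and $u_0'\lesssim(\ell+|x|)^{-1}+\tau^{-1}$. So each term has norm $O(A^{1/2}\log A)$. The same holds for their $Z$-derivatives, because $Z$ vanishes at the cusp.

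Next, $\mathcal Cf(x)=\int_x^{L/2}\exp(-\int_x^{x'}u_1)f(x')\,dx'$, and the kernel is at most $Ce^{-cA(x'-x)}$. Young's inequality gives \eqref{estcusp} for $n=0$. The function $v_n=Z^n\mathcal Cf$ solves $u_1v_n-v_n'=f_n$, where $f_0=f$ and
\[
f_{n+1}=Zf_n-(Zu_1)v_n+\Gamma^{-1}\sin2\vartheta\,(u_1v_n-f_n).
\]
For $n\geq1$ it vanishes at $L/2$, since $v_n\in H^1$ and $v_n/\cos^2\vartheta=\ell v_{n-1}'\in L^2$. The general case follows by induction.
\end{proof}

\subsection{Adding Poles.}
Let $z=p+ib$ with $\sqrt\ell\leq p\leq2\sqrt\ell$ and $\frac12\leq b\leq2$. Let $z_1=z,z_2,z_3,z_4$ be the points $\pm z,\pm\bar z$. With $\kappa(x):=\frac\pi L\cot\frac{\pi x}L$ and $\kappa_\nu:=\kappa(\cdot-z_\nu)$, set
\[
s:=-2\sum_\nu\kappa_\nu,\qquad \beta_\nu:=i\sgn\im z_\nu+2\sum_{\nu'\neq\nu}\kappa(z_\nu-z_{\nu'}),\qquad D_zU:=\kappa(\cdot-z)\big(U-U(z)\big).
\]
Here $U(z)$ is the value of the holomorphic extension of $U$ from a neighbourhood of $\re z$. The slope $s$ describes two wrinkles of unit size at $x=\pm p$. We have $H\kappa_\nu=i(\sgn\im z_\nu)\kappa_\nu+\pi/L$. Comparing principal parts and values at $\pm i\infty$, as in \cite{TFH85}, gives $E(s)=2\sum\beta_\nu\kappa_\nu+c_L$ with $c_L:=8\pi/L-32\pi^2/L^2$. Therefore
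\begin{equation}\label{poleid}
E(U+s)=E(U)+c_L-2\sum_\nu D_{z_\nu}U-2\sum_\nu\big(U(z_\nu)-\beta_\nu\big)\kappa_\nu.
\end{equation}
If $U$ is real and odd, the last sum vanishes as soon as $U(z)=\beta_1$.

Let $h$ be a trigonometric polynomial with frequencies at most $\lambda\in[1/L,1]$. Then so is $D_zh$, and Bernstein's inequality gives $|D_zh|\lesssim\lambda^{1/2}\|h\|\min(\lambda,|x-z|^{-1})$, with a similar bound for $\partial_zD_zh$. Also, $u_1$ is holomorphic and bounded in the disc $|x|<\ell/2$. Hence
\begin{equation}\label{estD}
\|D_zh\|+\lambda^{-1}\|\partial_zD_zh\|\lesssim\lambda\|h\|,\qquad
\|D_zu_1\|_M+\ell\|\partial_zD_zu_1\|_M\lesssim A\ell^{-1/2}.
\end{equation}

\subsection{The Neutral Transverse Mode of One Wrinkle.}
Here we work on the line. Let $\rho(y):=\sqrt{1+y^2}$ and $u_\infty(y):=-4y/\rho^2$, which is the slope of an isolated wrinkle. Let $G(r)=K_0(|r|)/\pi$ be the Bessel kernel, with Fourier transform $(1+\xi^2)^{-1/2}$. It is even and positive, has integral one, and $\int Ge^{3|r|/4}dr<\infty$. We will meet the equation
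\begin{equation}\label{ginf}
g'=u_\infty g+G*(u_\infty g).
\end{equation}
Given a function $m(y,r)$, define
\[
\cB[m]j(y):=\int G(r)\big(m(y,r)j(y+r)-m(y,0)j(y)\big)\,dr.
\]
Suppose that $|\partial_r^nm|\leq h(y)\rho^{-1-n}e^{|r|/4}$ for $n\leq2$. Adding and subtracting $m(y,r)j(y)$ and using that $G$ is even, we obtain
\begin{equation}\label{estB}
|\cB[m]j|\lesssim h\,\big(\rho^{-3}|j|+\rho^{-1}\,e^{-|\cdot|/4}*|j'|\big).
\end{equation}
In terms of $j=\rho^8g$, equation \eqref{ginf} is $j'=\cB_\infty j$. Here $\cB_\infty:=\cB[m_\infty]$ with $m_\infty:=u_\infty(y+r)\rho(y)^8/\rho(y+r)^8$, and \eqref{estB} holds with $h$ constant.

\begin{lem}\label{lemwrinkle}
There is an even solution $j_\infty$ of $j'=\cB_\infty j$ with $j_\infty(\pm\infty)=1$ and $\rho j_\infty'\in L^1$. Every $J$ with $J'\in L^1(\R)$ satisfies
\begin{equation}\label{Fred}
\big\|J'-J(-\infty)j_\infty'\big\|_{L^1}\lesssim\|J'-\cB_\infty J\|_{L^1}.
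\end{equation}
Moreover, with $g_\infty:=\rho^{-8}j_\infty$, neither of the following real numbers is zero:
\[
\gamma_0:=\int g_\infty\,dy,\qquad \gamma_1:=(1-\partial_\xi^2)^2\,\frac{\widehat g_\infty(\xi)}{\xi}\Big|_{\xi=1}.
\]
\end{lem}
\begin{proof}
Let $j\not\equiv0$ be a real solution with $j'\in L^1$. Let $g=\rho^{-8}j$, and let $Y$ be the Fourier transform of $\rho^{-2}g$. Then $\widehat g=Y-Y''$, and \eqref{ginf} becomes
\begin{equation}\label{ODE}
\mathcal DY:=Y''-BY'-Y=0,\qquad B(\xi):=\frac4\xi\Big(1+\frac1t\Big),\quad t:=\sqrt{1+\xi^2}.
\end{equation}
By the maximum principle, a solution on a half-line that vanishes at infinity is determined by $Y(0)$, and has no zeros unless it is trivial. So $Y$ and $j$ are even, and $Y$ has no zeros.

We claim that $j(-\infty)\neq0$. Otherwise \eqref{estB} shows that $n(r):=\int_{|y|>r}|j'|$ satisfies $n(r)\lesssim r^{-1}n(r/2)+e^{-r/8}$. Then $j$ decays faster than any power and $Y$ is smooth. Put $\zeta:=t-1$ and
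\[
Y_*:=e^{-t}\big(280+240\zeta+68\zeta^2+\zeta^4\big).
\]
For any function $P$ of $\zeta$,
\[
t^3e^t\,\mathcal D(e^{-t}P)=(2\zeta+3\zeta^2+\zeta^3)P_{\zeta\zeta}-(7+16\zeta+10\zeta^2+2\zeta^3)P_\zeta+(6+11\zeta+4\zeta^2)P,
\]
and therefore $\mathcal DY_*=-t^{-3}e^{-t}(22\zeta^4+17\zeta^5+4\zeta^6)$. Normalize $Y(0)=Y_*(0)$. The difference $Y-Y_*$ is smooth and even, and $\mathcal D(Y-Y_*)$ is positive for $\xi>0$, with leading term $c\xi^8$. Since $\mathcal D\xi^n=n(n-9)\xi^{n-2}+O(\xi^n)$, the leading term of $Y-Y_*$ is $c\xi^{10}/10$. As $Y-Y_*$ vanishes at infinity, it has a positive maximum in $(0,\infty)$. At that point $\mathcal D(Y-Y_*)<0$, a contradiction.

The operator $f\mapsto\cB_\infty\int_{-\infty}^yf$ is compact on $L^1$, by Helly's theorem on bounded intervals and \eqref{estB} outside them. By the claim, $1$ is not an eigenvalue. The Fredholm alternative gives the existence of $j_\infty$ and the bound \eqref{Fred}. The property $\rho j_\infty'\in L^1$ follows from \eqref{estB}.

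Now let $Y$ correspond to $j_\infty$. Letting $\xi\to0$ in \eqref{ODE} gives $Y''(0)=-Y(0)/7$, so $\gamma_0=\frac87Y(0)\neq0$. Next, $\Phi:=\widehat g_\infty/\xi=-BY'/\xi$, and
\[
B(1+h)=\frac4{1+h}+\sqrt2\,\Big(2-3h+\frac{13}4h^2-\frac{25}8h^3+\frac{187}{64}h^4\Big)+O(h^5).
\]
Using \eqref{ODE} to eliminate higher derivatives of $Y$, we find at $\xi=1$ that
\begin{gather*}
\Phi=-(4+2\sqrt2)Y',\qquad \Phi''=-(8+6\sqrt2)Y-\big(56+\tfrac{77}2\sqrt2\big)Y',\\
\Phi''''=(6+3\sqrt2)Y-\big(55+\tfrac{297}8\sqrt2\big)Y'.
\end{gather*}
Hence $\gamma_1=(22+15\sqrt2)Y(1)+(53+\frac{303}8\sqrt2)Y'(1)$. The ratio $\varrho:=-Y'/Y$ solves $\varrho'=\varrho^2+B\varrho-1$, and $B\geq4/\xi$. If $\varrho>\xi/3$ at some $\xi>0$, then $\varrho'>\varrho^2+\frac13$ from that point on and $\varrho$ blows up, which is impossible. So $\varrho(1)\leq\frac13$, and $\gamma_1/Y(1)\geq\frac{13}3+\frac{19}8\sqrt2>0$.
\end{proof}

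\section{Proof of Theorem \ref{thmstrip}}\label{secstrip}
\subsection{Strategy of the Proof.}
We first correct $u_1+s$ to a slope $u$ for which $E(u)-V$ is negligible. Its two wrinkles sit at $\pm p$ with $p\approx\sqrt{\pi\ell}$. On odd functions the linearization at $u$ has a one-dimensional cokernel, spanned up to negligible errors by a wave packet $w$ of wavenumber one at the tip. So one scalar condition remains. Its defect is negligible, and we will not need to know its sign.

We then add $\delta\psi(x)\cos kx_2$, where $\psi$ is a neutral transverse mode that is nearly constant away from the wrinkles and changes by $O(1)$ across them. Through the quadratic term, this adds to the defect a multiple of $\delta^2$ that oscillates like $\cos(p+\mathrm{const})$. We can thus meet the remaining condition by choosing $\delta$, and make the mode neutral for the prescribed $k$ by choosing $\ell$.

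\subsection{Constructing the Approximate Flame.}
\begin{prop}\label{propapprox}
There are $U=u_1+v_1+v_2\in H^1_o$ and $z=p+ib$, depending continuously on $\ell$, such that $u:=U+s$ satisfies $\|E(u)-V\|=\negl$, and the following hold.
\begin{enumerate}
\item[(a)] $v_1$ is a trigonometric polynomial with frequencies at most $\ell^{-3/4}$, and $|\partial^nv_1|\lessapprox\ell^{-n-1/2}$ for all $n$.
\item[(b)] $v_2$ vanishes for $|x|\leq L/8$, $\|v_2\|\lesssim A^{-1/3}$ and $|v_2|\lesssim A^{1/6}$.
\item[(c)] $U(z)=\beta_1$. The real Jacobian matrix of $z\mapsto U(z)-\beta_1$ has an inverse of norm $O(\ell)$, and $\|\partial_zD_zU\|\lesssim A\ell^{-3/2}$.
\item[(d)] $p=(1+o(1))\sqrt{\pi\ell}$, $b=1+O(p^{-2})$ and $U'(0)=2p^{-2}+O(p^{-4})$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\chi$ and $\widetilde\chi$ be fixed smooth even functions of $x/L$. We take $\chi=1$ for $|x|\leq L/4$ and $\chi=0$ for $|x|\geq L/3$, while $\widetilde\chi=0$ for $|x|\leq L/8$ and $\widetilde\chi=1$ for $|x|\geq L/4$. Given an even $f$ with $\|f\|_M\leq A^{2/3}$, let $v_1$ be the projection of $\chi Rf$ to frequencies at most $\ell^{-3/4}$, and let
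\[
v_2:=\widetilde\chi\,\mathcal C\big((1-\chi)u_0Rf\big).
\]
By Lemmas \ref{lemRH} and \ref{lemcusp}, for $n\leq M$,
\begin{equation}\label{estv}
\ell^n\|\partial^n(\chi Rf)\|+\ell^n\|\partial^nv_1\|+A\|Z^nv_2\|+A^{1/2}\|Z^nv_2\|_{L^\infty}\lesssim\|f\|_M.
\end{equation}
Moreover $(u_0-H)(\chi Rf)+(u_1-\partial-H)v_2=f+\mathcal Kf$, where
\[
\mathcal Kf:=H\big((1-\chi)Rf-v_2\big)-\widetilde\chi'\,\mathcal C\big((1-\chi)u_0Rf\big).
\]
Since $|u_0|\gtrsim A$ on the support of $1-\chi$, \eqref{estRH} gives $\|\mathcal Kf\|_M\lesssim A^{-1}\|f\|_M$.

We next choose $z$ as a function of $f$. By \eqref{estv}, $|\partial^nv_1|\lesssim\ell^{-n-1/2}\|f\|_M$ for $n<M$ in the strip $|\im x|\leq5$. Hence $a:=U'(0)=(2+o(1))/(\pi\ell)$, and $U'''=O(\ell^{-3})$ in the part of the strip where $|x|\leq\ell/4$. On the other hand,
\[
\beta_1=i-\frac ib+\frac1z+\frac1p+O(pL^{-2}).
\]
As a function of $(p',b)=(p/\sqrt\ell,b)\in[1,2]\times[\frac12,2]$, the pair $\big(\sqrt\ell\re(U(z)-\beta_1),\ \im(U(z)-\beta_1)\big)$ therefore converges in $C^1$ to $(2p'/\pi-2/p',\,1/b-1)$. This limit has a unique zero, which is nondegenerate. So $U(z)=\beta_1$ has a unique solution $z(f)$, the inverse Jacobian is $O(\ell)$, and $z(f)$ has Lipschitz constant $O(\ell^{1/2})$. The real and imaginary parts of the equation read $ap=2/p+O(p^{-3})$ and $1/b=1+O(p^{-2})$, which gives (d).

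With $z=z(f)$, we solve
\begin{equation}\label{fix}
f=V-E(u_1)-c_L-\mathcal Kf+v_1'-\frac12(v_1+v_2)^2+2\sum_\nu D_{z_\nu}U.
\end{equation}
By \eqref{estv} and Bernstein's inequality, $\|v_1'\|_M\lesssim\ell^{-3/4}\|f\|_M$, and the quadratic term comes from a bilinear map of norm $O(A^{-3/2})$. Applying \eqref{estD} to the dyadic pieces of $v_1$, and noting that $v_2(z)=0$, we get
\[
\|D_z(v_1+v_2)\|_M\lesssim\ell^{-3/4}\|f\|_M,\qquad\|\partial_zD_zU\|_M\lesssim A\ell^{-3/2}.
\]
So the right side of \eqref{fix} has Lipschitz constant $o(1)$ on the ball $\|f\|_M\leq A^{2/3}$. At $f=0$ its norm is $O(A^{1/2}\log A)$. It thus has a unique fixed point in the ball when $L\geq L_M$. The contraction depends continuously on $\ell$, and so does the fixed point. By uniqueness, the fixed point for $M=4$ is the fixed point for every $M$ with $L\geq L_M$. This gives (a)--(c). Finally, \eqref{poleid} and \eqref{fix} yield
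\[
E(u)-V=(u_1-H)(v_1-\chi Rf)+(u_1-u_0)\chi Rf.
\]
By \eqref{estv} the first term has norm $\tO(\ell^{-M/4})$ for every $M$. The second is exponentially small.
\end{proof}

From now on $u$, $U$ and $z$ are those of Proposition \ref{propapprox}. Note that $L\asymp\ell^2\asymp p^4$. We write
\[
y:=x-p,\qquad\rho:=\sqrt{1+y^2},\qquad X:=x/p,\qquad x_*:=p\log p,\qquad\varphi(x):=\int_p^xu.
\]
The function $\varphi$ is even and periodic. On $[-p/2,2x_*]$, part (d) gives
\begin{equation}\label{utilde}
\widetilde u:=u-u_\infty(y)=\frac{2x}{p^2}-\frac4{x+p}+\tO\big(p^{-3}+p^{-2}\rho^{-3}\big),\qquad |\partial^n\widetilde u|\lessapprox p^{-2}\rho^{1-n}\quad(n\leq2).
\end{equation}
The second bound uses that the main term vanishes at $x=p$. Integrating, we find on the same interval
\begin{equation}\label{weight}
e^{-2\varphi}=\rho^8\Big(\frac{1+X}2\Big)^8e^{2-2X^2}\big(1+\tO(p^{-2})\big).
\end{equation}
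In particular $e^{-\varphi}$ is negligible on $[x_*,2x_*]$.

\subsection{The One-Dimensional Linearization.}
Let $T:=u-\partial-H$. Let $w_0$ be $e^{-\varphi}$ multiplied by a smooth even function of $x/x_*$ that equals $1$ for $|x|\leq x_*$ and $0$ for $|x|\geq2x_*$. Set $w:=w_0\cos x$. The trigonometric polynomial
\[
P(x):=\prod_\nu\frac L\pi\sin\frac{\pi(x-z_\nu)}L
\]
satisfies $s=-2P'/P$. So $w_0$ is $P^2$ times a function that is smooth on the scale $p$, up to logarithms, and its Fourier transform is negligible outside $[-\frac12,\frac12]$. It follows that $Hw=w_0\sin x+\negl$, and so
\begin{equation}\label{coker}
\|T^*w\|=\|uw+w'+Hw\|=\negl.
\end{equation}

\begin{prop}\label{proplong}
The map $(v,c)\mapsto Tv-cw$ from $H^1_o\times\R$ to $L^2_e$ has an inverse of norm at most $L^C$.
\end{prop}
\begin{proof}
The operator $T:H^1_o\to L^2_e$ is a compact perturbation of $-\partial$, so it has index $-1$. In view of \eqref{coker} and $|u|\lesssim A$, it suffices to prove $\|v\|\leq L^C\|Tv\|$. If this fails for every $C$, then along some sequence $L\to\infty$ there are odd $v$ with $\|v\|=1$ and $\|Tv\|=\negl$. We show that such a $v$ is negligible.

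\emph{Step 1: removing high frequencies.} Let $h:=P^2v$. Since $P^2Hv-Hh$ has frequencies at most $8\pi/L$, the function $(U-\partial-H)h$ is negligible apart from such frequencies. On $|x|\leq L/8$ we have $U^2+U'\gtrsim1/\ell$, and $|\partial^nU|\lesssim\ell^{-n}$ for $n\geq1$. For complex $\eta\in H^1$ supported there,
\begin{equation}\label{subell}
\|(U+i-\partial)\eta\|^2=\|\eta'-i\eta\|^2+\int(U^2+U')|\eta|^2\gtrsim\ell^{-1}\|\eta\|^2.
\end{equation}
Let $\lambda:=\ell^{-1/4}$. We apply this to $\eta:=\chi_0\mathsf mh$. Here $\chi_0$ is a smooth function of $x/L$ supported in $|x|<L/8$, and $\mathsf m$ is a Fourier multiplier, smooth in $\xi/\lambda$, that vanishes near $(-\infty,0]$ and equals $1$ for $\xi\geq2\lambda$. As $-H=i$ on positive frequencies,
\[
(U+i-\partial)\eta=\chi_0[U,\mathsf m]h-\chi_0'\mathsf mh+\negl.
\]
Let $\widetilde\eta$ be defined in the same way, with cutoffs equal to $1$ near the supports of those of $\eta$. The kernel of $\mathsf m$ decays rapidly beyond distance $1/\lambda$. Multiplication by a function that is smooth on the scale $\ell$ moves frequencies by $o(\lambda)$, up to negligible errors. So we may replace $h$ by $\widetilde\eta$ on the right side, which then has norm $O(\lambda^{-1}\ell^{-1})\|\widetilde\eta\|+\negl$. By \eqref{subell},
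\[
\|\eta\|\lesssim\ell^{-1/4}\|\widetilde\eta\|+\negl.
\]
Since $\|h\|\leq L^C$, iteration shows that $\eta$ is negligible in $L^2$, and then in $H^1$ by its equation. As $h$ is real, it differs negligibly in $H^1(|x|\leq L/10)$ from a trigonometric polynomial with frequencies at most $2\lambda$.

Divide that polynomial by $P^2$, split off the principal parts at the points $z_\nu$, and localize the remainder with a cutoff equal to $1$ for $|x|\leq L/20$. After a change of $v$ that is negligible in $H^1$, we obtain
\[
v=\sum_\nu\alpha_\nu\kappa_\nu+\dot s+\dot U,\qquad \dot s=2\sum_\nu\dot z_\nu\kappa_\nu',\qquad\dot U=\dot U_0+\dot U_1.
\]
Here $\dot U_0$ has frequencies at most $3\lambda$, $\|\dot U_0\|\leq\|\dot U\|+\negl$, and $\dot U_1$ vanishes for $|x|\leq L/20$. All terms are real, odd and bounded by powers of $L$. By symmetry, $\dot s$ is the variation of $s$ caused by a variation $\dot z$ of $z$.

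\emph{Step 2: the poles.} Differentiating \eqref{poleid} gives
\[
T(\dot U+\dot s)=(U-\partial-H)\dot U-2\sum_\nu\big(D_{z_\nu}\dot U+\dot z_\nu\,\partial_zD_{z_\nu}U+\epsilon_\nu\kappa_\nu\big),
\]
where $\epsilon_\nu$ is the variation of $U(z_\nu)-\beta_\nu$. The function $P^2Tv$ extends holomorphically to the disc $|x-p|<4$, where it is bounded by a power of $L$, and it is negligible on the real diameter. By the two-constants theorem it is negligible for $|x-p|\leq3$. So the principal part of $Tv$ at $z$ is negligible. The coefficient of its double pole is $-\alpha_1$. Hence the $\alpha_\nu$ are negligible, and then so are the $\epsilon_\nu$. Proposition \ref{propapprox}(c) gives $|\dot z|\lesssim\ell\|\dot U\|+\negl$. Using (c) again, together with \eqref{estD},
\[
\|(U-\partial-H)\dot U\|\leq o(1)\|\dot U\|+\negl.
\]

\emph{Step 3: the regular part.} The last bound and $|U-u_1|\lesssim A^{1/6}$ give $\|(u_1-\partial)\dot U\|\lesssim A^{1/6}\|\dot U\|+\negl$. By \eqref{estcusp}, the norm of $\dot U$ on $|x|\geq L/20$ is $o(1)\|\dot U\|+\negl$. In that region $|u_0|\gtrsim A$. On $|x|\leq L/20$ we have $U-u_0=o(1)$ and $\dot U'=\dot U_0'$, so the norm of $(u_0-H)\dot U$ there is also $o(1)\|\dot U\|+\negl$. By Lemma \ref{lemRH},
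\[
\|\dot U\|\lesssim\Big\|\frac{(u_0-H)\dot U}{1+|u_0|}\Big\|\leq o(1)\|\dot U\|+\negl.
\]
So $\dot U$, $\dot z$ and $v$ are negligible, contrary to $\|v\|=1$.
\end{proof}

\subsection{The Transverse Linearization.}
Fix $k$ with $|k-1|\leq L^{-2}$. All estimates below are uniform in $k$. Let $\mathcal L:=u\partial_x-\Delta-\Lambda$, acting on functions of $(x,x_2)$. Let $t_k:=\sqrt{k^2+\xi^2}$, and let $S$ be the skew-adjoint operator with symbol $i\xi\big(1-(k+t_k)^{-1}\big)$. Then
\[
\mathcal L\big(h(x)\cos kx_2\big)=\big(Qh'-(k-k^2)h\big)\cos kx_2,\qquad Q:=u-S.
\]
The operator $S-\partial$ is bounded on $L^2$, and its kernel on the line is $O(e^{-|r|/2}/|r|)$ for $r\neq0$. The equation $Qg=f$ is equivalent to
\begin{equation}\label{geq}
g'=ug-f+G_k*(ug-f),\qquad \widehat G_k=\frac1{t_k+k-1}.
\end{equation}
Since $1/t_k$ is the Fourier transform of $K_0(k|r|)/\pi$, a Neumann series gives $\int|G_k-G|e^{3|r|/4}dr\lesssim L^{-2}$.

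Motivated by \eqref{weight}, we set $\omega(X):=2^{-7}(X^2-1)^8e^{2-2X^2}$, $\omega_0:=\int_0^1\omega$, $\omega_1:=\int_1^\infty\omega$, and
\begin{gather*}
\cI_0(F):=\int_0^1\omega(X)F(pX)\,dX,\qquad\cI_1(F):=\int_1^{\log p}\omega(X)F(pX)\,dX,\\
\|F\|_*:=p^{-1/2}\|F\|_{L^2(0,2x_*)}+L^{-1/2}\|F\|.
\end{gather*}
Note that $\|F\|_*\lessapprox\|F\|_{L^\infty}$. The function $(X^2-1)^8e^{-2X^2}$ is at most $1$ on $[0,1]$. It exceeds $2$ at $X=2$ and $X=\frac52$, and hence between them by log-concavity. Thus $\omega_0<\omega_1$.

\begin{lem}\label{lemflux}
Let $g\in H^1_o$ and $Qg=p^{-9}F$ with $\|F\|_*\leq1$. Then, with $\varepsilon=p^{-1}$,
\begin{align}
|\cI_0(F)+\cI_1(F)|&\lessapprox\varepsilon,\label{fa}\\
|g+\cI_0(F)g_\infty(y)|&\lessapprox\varepsilon\rho^{-6}\quad\text{on }[0,5p],\label{fb}\\
\|g\|_{H^1(3p,L/2)}&\lessapprox p^{-6}.\label{fc}
\end{align}
If also $|F|+\rho^2|F'|\leq1$ on $[0,2x_*]$, these hold with $\varepsilon=p^{-2}$. In both cases,
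\begin{equation}\label{fd}
\int_0^xg=-\cI_0(F)\int_{-\infty}^yg_\infty+\tO(\varepsilon)\qquad\text{for }0\leq x\leq L/2.
\end{equation}
\end{lem}
\begin{proof}
We write $\cE$ for any quantity of size $\negl(1+\|g\|)$, noting that $\|g\|_{H^1}\lesssim1+A\|g\|$. Put
\[
j:=e^{-2\varphi}g,\qquad j_0(x):=-p^{-9}\int_0^xe^{-2\varphi}(F+G_k*F),\qquad\Theta:=j_0(p).
\]
Both $j$ and $j_0$ are odd. We have $|j_0-\Theta|\lessapprox p^{-8}\rho^8$ on $[0,x_*]$, and \eqref{weight} gives
\begin{equation}\label{Theta}
\Theta=-\cI_0(F)+\tO(\varepsilon),\qquad j_0(x_*)=-\cI_0(F)-\cI_1(F)+\tO(\varepsilon).
\end{equation}
Here we replaced $G_k*F$ by $F$. In the first case this is justified by writing the integral over the symmetric interval and moving the convolution onto $e^{-2\varphi}$, whose derivative is $\tO(p^7)$. In the second case we use $|G_k*F-F|\lessapprox\rho^{-2}$.

Let $m(x,r):=u(x+r)e^{2\varphi(x+r)-2\varphi(x)}$, and let $\cB$ be $\cB[m]$ with the integral restricted to $|r|\leq\log^2p$. By \eqref{geq},
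\[
j'=j_0'+\cB j+\tO(L^{-2})\sup_{[0,x_*]}|j|+\cE\qquad\text{on }[0,x_*].
\]
For these $x$ and $r$, \eqref{utilde} gives
\begin{equation}\label{mm}
|\partial_r^n(m-m_\infty)|\lessapprox(\rho/p)^2\rho^{-1-n},\qquad n\leq2.
\end{equation}
We claim that $\|\cB(j_0-\Theta)\|_{L^1(0,x_*)}\lessapprox\varepsilon$. In the first case this follows from \eqref{estB}. In the second, $|\partial^n(j_0-\Theta)|\lessapprox p^{-9}\rho^{9-n}$ for $n\leq2$, and a second-order Taylor expansion in $r$ gives $|\cB(j_0-\Theta)|\lessapprox p^{-9}\rho^6$.

Let $J:=j-j_0+\Theta$ on $[0,x_*]$, extended to $\R$ continuously by constants. Then $J(-\infty)=\Theta$, and
\begin{equation}\label{Jeq}
\|J'-\cB_\infty J\|_{L^1}\lessapprox\varepsilon+p^{-2}\big(\|J\|_{L^\infty}+\|\rho J'\|_{L^1}\big)+\cE.
\end{equation}
Indeed, outside $[0,x_*]$ we have $J'=0$ and $\rho\geq p$, and \eqref{estB} applies. Inside, $(\cB-\cB_\infty)J$ is controlled by \eqref{estB} and \eqref{mm}. It remains to compare $J$ with $j-j_0+\Theta$ within distance $\log^2p$ of the endpoints. The difference is $\cE$ near $x_*$. Near $0$ it is $O(p^{-1})\|\rho J'\|_{L^1}$ by oddness, and there $|m|\lessapprox p^{-1}$. This proves \eqref{Jeq}.

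Let $K:=\|J'-\Theta j_\infty'\|_{L^1}$. Since $|\Theta|\lessapprox1$ and $\rho\lessapprox p$ on the support of $J'$, the bracket in \eqref{Jeq} is $\tO(1+pK)$. By \eqref{Fred}, $K\lessapprox\varepsilon+K/p+\cE$, so
\[
\|J-\Theta j_\infty\|_{L^\infty}\leq K\lessapprox\varepsilon+\cE.
\]
Letting $y\to+\infty$ and using $j(x_*)=\cE$, we get $|j_0(x_*)|\lessapprox\varepsilon+\cE$. On $[0,5p]$ we have $g=e^{2\varphi}(J+j_0-\Theta)$ and $e^{2\varphi}=\rho^{-8}(1+\tO(\rho^2/p^2))$. In view of \eqref{Theta}, this proves \eqref{fa} and \eqref{fb} up to errors $\cE$.

For the remaining region, take a cutoff $\zeta$ supported in $[5p/2,L/3]$ and equal to $1$ on $[3p,L/4]$, with $|\zeta'|\lesssim1/x$. On its support $u\gtrsim1/p$. Since $S$ is skew-adjoint, $\|\zeta g\|\lesssim p\|Q(\zeta g)\|$. Estimating $[S,\zeta]$ by its kernel gives
\[
\|g\|_{L^2(3p,L/4)}\lesssim p^{-8}\|F\|+\|g\|_{L^2(2p,5p)}+\frac pL\|g\|_{L^2(2p,L/2)}+\cE.
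\]
On $[L/4,L/2]$ we apply \eqref{estcusp} to the identity $u_1g-g'=p^{-9}F+(u_1-u)g+(S-\partial)g$, and obtain
\[
\|g\|_{L^2(L/4,L/2)}\lesssim p^{-9}\|F\|+A^{-5/6}\|g\|_{L^2(2p,L/2)}+\cE.
\]
Now $\|F\|\lesssim p^2$, and $\|g\|_{L^2(2p,5p)}\lessapprox p^{-6}+\cE$ by the bound on $[0,5p]$. So $\|g\|_{L^2(2p,L/2)}\lessapprox p^{-6}+\cE$. It follows that $\|g\|\lessapprox1$ and that all the errors $\cE$ are negligible. The same identity bounds $g'$ and gives \eqref{fc}. Finally, \eqref{fd} follows from \eqref{fb} and \eqref{fc}, because $L^{1/2}p^{-6}\lesssim p^{-4}$.
\end{proof}

\begin{prop}\label{propeig}
There are $\mu_*\in\R$ and $\psi\in H^2_e$, depending continuously on $\ell$, such that $Q\psi'=\mu_*\psi$, $\psi(L/2)-\psi(0)=\gamma_0$, and
\begin{equation}\label{eig}
\mu_*=\mu_0p^{-9}\big(1+\tO(p^{-2})\big),\qquad\psi=\alpha+\int_0^yg_\infty+\tO(p^{-2})\quad\text{on }[0,L/2].
\end{equation}
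Here $\mu_0$ and $\alpha$ are nonzero absolute constants. Moreover $|\psi'-g_\infty(y)|\lessapprox p^{-2}\rho^{-6}$ on $[0,5p]$, and $|\psi'|\lessapprox\rho^{-6}$ on $[0,2x_*]$. The map
\[
(h,\dot\mu)\mapsto Qh'-\mu_*h-\dot\mu\psi,\qquad\{h\in H^2_e:h(L/2)=h(0)\}\times\R\to L^2_e,
\]
has an inverse of norm at most $L^C$.
\end{prop}
\begin{proof}
The map $(g,c)\mapsto p^9Qg+c$ from $H^1_o\times\R$ to $L^2_e$ has index zero. It is injective by Lemma \ref{lemflux}, since \eqref{fa} first forces $c=0$. For a continuous even $F$, solve $p^9Qg=F-c$ and put $\mathcal GF:=\int_0^xg$. By \eqref{fa},
\[
c=\frac{\cI_0(F)+\cI_1(F)}{\omega_0+\omega_1}+\tO(p^{-1})\|F\|_{L^\infty}.
\]
So by \eqref{fd}, as an operator on continuous even functions, $\mathcal G$ is within $\tO(p^{-1})$ of
\[
F\mapsto\frac{\omega_0\cI_1(F)-\omega_1\cI_0(F)}{\omega_0+\omega_1}\int_{-\infty}^{|x|-p}g_\infty.
\]
This operator has rank one and bounded norm. Its nonzero eigenvalue tends to $1/\mu_0$, where $\mu_0:=(\omega_0^{-1}+\omega_1^{-1})/\gamma_0$. By the Riesz projection, $\mathcal G$ has exactly one eigenvalue near $1/\mu_0$. It is simple, real and continuous in $\ell$, and we call it $(p^9\mu_*)^{-1}$. Normalize the eigenvector to equal $\gamma_0$ at $L/2$ and subtract the corresponding $c$. This gives a uniformly bounded $\psi$ with $Q\psi'=\mu_*\psi$.

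Lemma \ref{lemflux} with $F=p^9\mu_*\psi$ shows that $|\psi'|\lessapprox\rho^{-6}$ on $[0,2x_*]$. We may therefore apply it again with $\varepsilon=p^{-2}$. Up to errors $\tO(p^{-2})$, the normalization and \eqref{fd} give $\cI_0(F)=-1$ and $\psi=\psi(0)+\int_{-\infty}^yg_\infty$. Then \eqref{fa} gives $\cI_1(F)=1$. To the same accuracy, these say
\[
p^9\mu_*\omega_0\psi(0)=-1,\qquad p^9\mu_*\omega_1(\psi(0)+\gamma_0)=1.
\]
This proves \eqref{eig}, with $\alpha:=\frac12\gamma_0(\omega_0-\omega_1)/(\omega_0+\omega_1)\neq0$. The bound on $\psi'-g_\infty$ is \eqref{fb}.

The last map in the statement has index zero. Suppose that it sends $(h,\dot\mu)$ to $f$, and let $F:=p^9Qh'$ and $K:=\|F\|_*$. Since $h(L/2)=h(0)$, \eqref{fd} and \eqref{fa} show that $\cI_0(F)$, $\cI_1(F)$ and $h-h(0)$ are all $\tO(K/p)$. Hence
\[
F=p^9f+p^9\mu_*h(0)+p^9\dot\mu\psi+\tO(K/p).
\]
Apply $\cI_0$ and $\cI_1$. The matrix of these two functionals on the pair $(1,\psi)$ has determinant tending to $\omega_0\omega_1\gamma_0\neq0$. So $|h(0)|+p^9|\dot\mu|\lessapprox p^9\|f\|_*+K/p$, and then $K\lessapprox p^9\|f\|_*$. Lemma \ref{lemflux} now bounds $h'$ in $L^2$, and the equation bounds $h''$.
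\end{proof}

\begin{lem}\label{lemhigh}
On functions $\sum_{n\geq2}h_n(x)\cos nkx_2$ with $h_n$ even, $\mathcal L:H^2\to L^2$ has an inverse of norm $O(A)$.
\end{lem}
\begin{proof}
On these modes the symbol of $-\Delta-\Lambda$ is at least $0.49(\xi^2+n^2k^2)$. By the Lax-Milgram lemma and $|u|\lesssim A$, it suffices to show that
\begin{equation}\label{form}
\frac12\int u'h^2\leq\frac13\int h'^2+\int h^2,
\end{equation}
where the integrals are over $[0,L/2]$. We have $s'\leq\frac12+o(1)$ and $v_1'=o(1)$, while $|\int v_2hh'|=o(1)\|h\|_{H^1}^2$. Also,
\[
u_1'\leq\Big(\frac2{\pi\tau}+\frac2{\pi\ell}\Big)\tanh(A\tau/2)-cA^2\,\mathbf 1_{\{\tau<A^{-3/2}\}}.
\]
Near the cusp we use $|h-h(L/2)|^2\leq(1+o(1))\tau\int h'^2$. On $\tau\leq\frac12$, the positive term contributes at most $C(\log A)h(L/2)^2+(\frac1\pi+o(1))\int h'^2$ to the left side of \eqref{form}. The negative term contributes at most $-c'A^{1/2}h(L/2)^2+o(1)\int h'^2$. On $\tau\geq\frac12$ we have $\frac12u_1'\leq\frac2\pi+o(1)$. Since $\frac1\pi<\frac13$ and $\frac2\pi+\frac14<1$, \eqref{form} follows.
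\end{proof}

\subsection{The Effect of the Transverse Mode.}
\begin{prop}\label{propMel}
There is an absolute constant $\mathfrak m\in\mathbb C\setminus\{0\}$ such that
\[
\mathcal M:=\int_\T(k^2\psi^2+\psi'^2)\,w\,dx=2\re\big(e^{ip}\mathfrak m\big)+o(1).
\]
\end{prop}
\begin{proof}
For $x\geq0$ we have $w_0=(y^2+b^2)^2w_1$, where $w_1(p)=b^{-4}$ and $|\partial^nw_1|\lessapprox p^{-n}$. Define
\[
W:=\re\Big(e^{ix}\sum_{n=0}^5i^{n-1}\partial^nw_0\Big),\qquad W_\infty(y):=e^{iy}\sum_{n=0}^4i^{n-1}\partial^n\rho^4=(1-\partial_\xi^2)^2\frac{e^{i\xi y}}{i\xi}\Big|_{\xi=1}.
\]
The function $W$ is odd and supported in $|x|\leq2x_*$. For $x\geq0$ it satisfies $|W|\lessapprox\rho^4$ and $|W'-w|\leq|\partial^6w_0|\lessapprox p^{-2}$. Integrating by parts,
\[
\mathcal M=2\int_0^{2x_*}\big(\psi'^2w-2k^2\psi\psi'W\big)\,dx+o(1).
\]
By Proposition \ref{propeig} the integrand is $\tO(\rho^{-2})$, so the region $\rho\geq p^{1/2}$ contributes $o(1)$. In the remaining region, $W$ and $w$ equal $\re(e^{ip}W_\infty)$ and $\re(e^{ip}W_\infty')$ up to errors $\tO(p^{-1/2}\rho^4)$. Proposition \ref{propeig} now gives the stated formula, with
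\[
\mathfrak m:=\int_\R\Big(g_\infty^2W_\infty'-2\Big(\alpha+\int_0^yg_\infty\Big)g_\infty W_\infty\Big)\,dy.
\]
Since $g_\infty$ and $\im W_\infty$ are even, only the term containing $\alpha$ contributes to $\im\mathfrak m$. As $\int g_\infty W_\infty=-i\gamma_1$, Lemma \ref{lemwrinkle} gives $\im\mathfrak m=2\alpha\gamma_1\neq0$.
\end{proof}

\subsection{Constructing the Exact Flame.}
We look for a flame of the form
\[
\phi(x,x_2)=\varphi(x)+\int_0^xv+\delta\Psi(x,x_2),\qquad\Psi=\sum_{n\geq1}\Psi_n(x)\cos nkx_2.
\]
Here $v\in H^1_o$, and $\Psi\in H^2$ is even in $x$ and normalized by $\Psi_1(L/2)-\Psi_1(0)=\gamma_0$. Write $\langle\cdot\rangle$ for the mean in $x_2$. With two further real unknowns $c$ and $\mu$, consider the system
\begin{align}
E(u+v)-V+\frac{\delta^2}2\langle|\nabla\Psi|^2\rangle&=cw,\label{sys1}\\
\mathcal L\Psi+v\,\partial_x\Psi+\frac\delta2\big(|\nabla\Psi|^2-\langle|\nabla\Psi|^2\rangle\big)&=(\mu-k+k^2)\Psi_1\cos kx_2.\label{sys2}
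\end{align}
If $c=0$ and $\mu=k-k^2$, then $\phi$ solves \eqref{steady}. Being an $H^2$ solution in two dimensions, it is smooth by elliptic regularity.

The system is a polynomial equation in $(v,c,\Psi,\mu)$ and $\delta$, with values in $L^2$ and coefficients bounded by powers of $L$. For $\delta=0$, the point $(0,0,\psi\cos kx_2,\mu_*)$ solves it up to a negligible error. The linearization at this point is block triangular. By Propositions \ref{proplong} and \ref{propeig} and Lemma \ref{lemhigh}, it has an inverse of norm at most $L^C$. Let $\delta_0:=L^{-N}$, where $N$ is a large fixed number. For $0\leq\delta\leq\delta_0$, the contraction principle gives a locally unique solution within $L^C\delta+\negl$ of that point, depending continuously on $(\ell,\delta)$. In particular,
\begin{equation}\label{mu}
\mu(\ell,\delta)=\mu_0p^{-9}\big(1+\tO(p^{-2})\big).
\end{equation}
Proposition \ref{proplong}, applied to \eqref{sys1}, gives $\|v\|_{H^1}\leq L^C\delta^2+\negl$. Testing \eqref{sys1} against $w$ and using \eqref{coker}, we get
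\[
c(\ell,\delta)\|w\|^2=\frac{\delta^2}4\mathcal M+O(L^C\delta^3)+\negl.
\]
The exponents $C$ do not depend on $N$. So for $N$ large, Proposition \ref{propMel} yields
\begin{equation}\label{c}
c(\ell,\delta_0)\|w\|^2=\frac{\delta_0^2}2\Big(\re\big(e^{ip}\mathfrak m\big)+o(1)\Big).
\end{equation}

For $\delta=0$, equation \eqref{sys1} decouples, so $c(\ell,0)$ does not depend on $k$. If it vanishes for some $\ell\in[\sqrt L,2\sqrt L]$, we have a steady flame of speed \eqref{defV} that is independent of $x_2$, and the theorem holds for every $k$. Otherwise $c(\ell,0)$ has a constant sign $\varsigma$.

As $\ell$ varies, the continuous function $p(\ell)$ covers an interval of length comparable to $L^{1/4}$. We can therefore find $p_0$ with $\varsigma e^{ip_0}\mathfrak m=-|\mathfrak m|$, and an interval $[\ell_-,\ell_+]$ on which $|p-p_0|\leq1$ and $p(\ell_\pm)=p_0\pm1$. These choices do not depend on $k$. By \eqref{c}, the function $c$ has sign $\varsigma$ on the side $\delta=0$ of the rectangle $[\ell_-,\ell_+]\times[0,\delta_0]$, and sign $-\varsigma$ on the side $\delta=\delta_0$. On the other two sides, \eqref{mu} gives
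\[
\mu(\ell_\pm,\delta)=\mu_0p_0^{-9}\mp(9+o(1))\mu_0p_0^{-10}.
\]
Let $I_L$ be the set of $k>\frac12$ with $|k-k^2-\mu_0p_0^{-9}|\leq|\mu_0|p_0^{-10}$. Since $p_0\asymp L^{1/4}$, this is an interval of length comparable to $L^{-5/2}$, contained in $[1-L^{-2},1+L^{-2}]$. For $k\in I_L$, the function $\mu-k+k^2$ has opposite signs on the sides $\ell=\ell_-$ and $\ell=\ell_+$. By the Poincar\'e-Miranda theorem, $c$ and $\mu-k+k^2$ have a common zero in the rectangle. The corresponding $\phi$ is a steady flame with the required periods and symmetries, and its speed is given by \eqref{defV}. This proves Theorem \ref{thmstrip}.\qed

\section{Proof of Theorem \ref{thmmain}}\label{secmain}
\subsection{The Lower Bound.}
Given a large $L$, let $L':=L/\lfloor L^{2/3}\rfloor$, so that $L'=(1+o(1))L^{1/3}$. The interval $I_{L'}$ of Theorem \ref{thmstrip} has length at least $c'L^{-5/6}$, and so it contains an integer multiple $k$ of $2\pi/L$. Both $L'$ and $2\pi/k$ divide $L$. The corresponding flame, regarded as a function on $\R^d$, thus has period $L$ in every variable. Its speed is $(\frac1{18\pi^2}+o(1))\log^2L$, and $18\pi^2<200$.

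\subsection{The Upper Bound.}
Let $\phi$ be a steady flame of period $L\geq2$ and speed $V$. Set $K:=1+\|\Lambda\phi\|_{L^\infty}$ and $r:=K^{-1/2}$. Evaluating \eqref{steady} at a minimum of $\phi$ gives $0\leq V\leq K$. The positive function $h:=e^{-\phi/2}$ solves
\[
\Delta h=\tfrac12(V+\Lambda\phi)h,
\]
with a potential bounded by $r^{-2}$. Harnack's inequality and the interior $W^{2,2d}$ estimate on balls of radius $r$ (see \cite[Theorems 8.20 and 9.11]{GT}) give
\[
\|\nabla\phi\|_{L^\infty}\leq C_dr^{-1},\qquad|\nabla\phi(x)-\nabla\phi(x')|\leq C_dr^{-3/2}|x-x'|^{1/2}.
\]
By periodicity, the oscillation of $\phi$ is at most $C_dL/r$. Now split the integral
\[
\Lambda\phi(x)=c_d\int_{\R^d}\frac{2\phi(x)-\phi(x+z)-\phi(x-z)}{|z|^{d+1}}\,dz
\]
at $|z|=r$ and $|z|=L$. We obtain $\|\Lambda\phi\|_{L^\infty}\leq C_dr^{-1}(1+\log(L/r))$, that is, $K^{1/2}\leq C_d(\log L+\log K)$. Hence $V\leq K\leq C_d\log^2L$, which completes the proof.\qed

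\section{Concluding Remarks}\label{secrem}
Theorem \ref{thmmain} shows that saturation of the flame speed is false as a statement about all solutions of the unforced equation in the physical dimension. It leaves open what happens for typical initial data. We expect our flames to be unstable, because the equilibrium of the two wrinkles is already unstable in the pole dynamics \cite[\S VI.B]{JD08}. It would be interesting to know whether some open set of data produces a mean speed that is unbounded in $L$.

We have not tried to optimize the constants. The choice $\ell\asymp\sqrt L$ was made for convenience, and the construction uses only one long direction. Whether $V_d(L)/\log^2L$ has a limit is not decided here.

Finally, the transverse amplitude $\delta$ is smaller than a large negative power of $L$, so the flames are very close to one-dimensional. This is consistent with the extreme sensitivity of wide flames found in \cite{Jou89,OGKP97}. In two or more dimensions, the small perturbation that sustains a fast flame need not come from outside.

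\end{document}
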